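\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\PP}{\mathcal P}
\newcommand{\pa}{\mathcal P_{\alpha}}
\newcommand{\pb}{\mathcal P_{\beta}}
\newcommand{\pwo}{\mathcal P_{w_0}}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Pitman transforms without geometric lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the representation theoretic formula of Biane,
Bougerol and O'Connell for the Pitman transforms, by commuting Chevalley
generators. We deduce the braid relations and, by a cancellation argument,
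their representation of Brownian motion in the chamber of any finite Coxeter
group.
\end{abstract}
\maketitle

\section{Introduction}

The transformation $B_t\mapsto B_t-2\inf_{s\leq t}B_s$, which by Pitman's
theorem \cite{pitman} turns a linear Brownian motion into a three dimensional
Bessel process, can be performed along any simple root of a root system. The
resulting operators are continuous counterparts of the root operators of
Littelmann \cite{littel}. Following work of O'Connell and Yor \cite{oy} and of
Bougerol and Jeulin \cite{bj}, their products were studied by Biane, Bougerol
and O'Connell \cite{bbo}. The main result of that paper, Theorem 3.12 there,
expresses the product along a reduced decomposition in a Weyl group as an
infimum over chains of weights in the fundamental representations. Its
principal probabilistic result, Theorem 5.6, says that for any finite Coxeter
group the product $\pwo$ attached to the longest element takes Brownian motion
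to Brownian motion in the Weyl chamber. We give new proofs of both theorems, in
full generality.

In \cite{bbo} the formula is reached by geometric lifting. The path drives a
differential equation in a Borel subgroup, the Gauss decompositions of the
translates of the solution are computed with the help of \cite{foze}, and one
returns to the Pitman transforms by Laplace's method. A positivity theorem of
Berenstein and Zelevinsky \cite{beze} is needed to exclude cancellations. The
lifted theory has since been developed, and in places simplified, by Chhaibi
\cite{chhaibi}. In type $A$ the formula is a form of Greene's theorem
\cite{greene}, and a direct method is available: one checks that last passage
values are unchanged by each elementary Pitman transform. See Dauvergne,
Ortmann and Vir\'ag \cite{dov} and Dauvergne, Nica and Vir\'ag \cite{dnv}, and
also Noumi and Yamada \cite{ny}. These arguments depend on the description of
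the infimum by disjoint paths in a strip.

We borrow the plan of checking one transform at a time, and carry it out for all
root systems at once. The infimum is taken over words in the generators $e_j$,
each letter being placed at some time. We show that its value does not change if
the letter $f_i$ is also allowed at the times when the $i$-th coordinate of the
path is at its running minimum. The reflection $s_i$ is then available at
these times, and this is all that is needed to perform the Pitman transform.
The proof consists of two lemmas, valid directly for continuous paths. It uses
no differential equation, no Gauss decomposition, no limit and no positivity.
In particular the lifted identity \cite[Theorem 3.5]{bbo}, an intermediate step
of the original proof, is neither used nor reproved.

The braid relations follow, for all dihedral groups, from the formula in type
$A$. The embedding which we use for this, and its compatibility with the Pitman
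transforms, are taken from \cite{bbo2}, where they serve to compare
parametrizations of crystals, the braid relations being already known.

For Brownian motion, \cite{bbo} contains two proofs. One combines a duality
theorem for paths with the output theorem of queuing theory. The other applies
to Weyl groups only, and rests on Littelmann's theory and the character formula.
Our proof needs only the identity $\pwo\pa=\pwo$ and a symmetry in dimension
one, which goes back to \cite{pitman}. We show that the paths which reach a wall
cancel out, so that $\pwo$ takes the same law on free Brownian motion and on the
increments of Brownian motion in the chamber started at any point. The
cancellation is modelled on the reflection principle \cite{gz} and on
Littelmann's proof of the character formula \cite{littel}. In rank one this
equality of laws appears in Hariya \cite{hariya}, as a consequence of Pitman's
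theorem.

Section 2 contains the definition of the transforms and an elementary lemma. The
formula is proved in section 3, the braid relations in section 4, and the
theorem on Brownian motion in section 5. We take for granted only textbook facts
about highest weight modules, Coxeter groups and Brownian motion. No result of
\cite{bbo} is assumed.

\section{Pitman transforms and records}

Let $V$ be a finite dimensional real vector space. By a path we mean a
continuous map $\gamma:[0,T]\to V$ with $\gamma(0)=0$. Fix a vector $\alpha$ and
a linear form $\alpha^\vee$ with $\alpha^\vee(\alpha)=2$, and write
$s_\alpha v=v-\alpha^\vee(v)\alpha$.

\begin{definition}
For a path $\gamma$ put $m(t)=\min_{0\leq u\leq t}\alpha^\vee(\gamma(u))$. The
Pitman transform of $\gamma$ is the path
$$\pa\gamma(t)=\gamma(t)-m(t)\alpha .$$
A time $t$ is a record of $\gamma$ if $\alpha^\vee(\gamma(t))=m(t)$.
\end{definition}

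The records form a closed set which contains $0$.

\begin{lemma}\label{records}
Let $K$ be the set of records of $\gamma$, and let $\eta=\pa\gamma$.

(i) If $t\in K$ then $\eta(t)=s_\alpha\gamma(t)$, and
$\alpha^\vee(\eta(u))\geq\alpha^\vee(\eta(t))$ for all $u\geq t$.

(ii) Every finite subset of $[0,T]$ is contained in a subdivision
$0=\tau_0<\dots<\tau_n=T$ such that, for each $k$, either $\tau_{k-1}$ and
$\tau_k$ both lie in $K$, or
$\eta(\tau_k)-\eta(\tau_{k-1})=\gamma(\tau_k)-\gamma(\tau_{k-1})$.
\end{lemma}

\begin{proof}
The first equality is the definition. For $t\in K$ and $u\geq t$,
$$\alpha^\vee(\eta(u))=\alpha^\vee(\gamma(u))-2m(u)\geq-m(u)\geq-m(t)
=\alpha^\vee(\eta(t)).$$
For (ii), add $0$ and $T$ to the set. Then add, for each of its points, the
nearest record on the left and, if there is one, the nearest record on the
right. If $\tau_{k-1}$ or $\tau_k$ is not a record, there is no record strictly
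between them, so $m$ is constant on $[\tau_{k-1},\tau_k]$.
\end{proof}

Taking $t=0$ in (i) gives $\alpha^\vee(\eta)\geq0$, hence $\pa\pa=\pa$.

\section{The representation theoretic formula}

\subsection{Notation and statement}
Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots
$\alpha_i$, Chevalley generators $e_i,f_i,\alpha_i^\vee$ and fundamental weights
$\omega_i$, $i\in I$. Let $W$ be its Weyl group, with simple reflections $s_i$,
and $\mathfrak a$ the real span of the coroots. On paths in $\mathfrak a$ we
have the transforms
$$\PP_i\gamma(t)=\gamma(t)-\min_{0\leq u\leq t}\alpha_i(\gamma(u))\,
\alpha_i^\vee .$$

For a dominant weight $\lambda$, let $V_\lambda$ be the simple module with
highest weight $\lambda$. For $w\in W$ choose a vector $v_{w\lambda}$ spanning
the weight space of weight $w\lambda$. Let $\varphi$ be the linear form giving
the coefficient of $v_\lambda$ in the weight decomposition; it is the form
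$\langle\,\cdot\,,v_\lambda\rangle$ of \cite{bbo}. We use three standard facts.
\begin{enumerate}
\item[(F1)] $[e_j,f_i]=\delta_{ij}\alpha_i^\vee$, and $\varphi\circ f_i=0$.
\item[(F2)] The operator $\overline s_i=\exp(-e_i)\exp(f_i)\exp(-e_i)$ maps the
weight space of weight $\mu$ onto that of weight $s_i\mu$. Since $e_i$ and $f_i$
are nilpotent on $V_\lambda$, both $\overline s_i$ and its inverse are
polynomials in $e_i,f_i$.
\item[(F3)] If $l(s_iw)<l(w)$ then $f_iv_{w\lambda}=0$. Indeed
$w^{-1}\alpha_i$ is then a negative root, so that
$w\lambda-\alpha_i=w(\lambda-w^{-1}\alpha_i)$ is not a weight.
\end{enumerate}
Let $S(\lambda,w)$ be the finite set of sequences $(j_1,\dots,j_r)$ in $I$ for
which $\varphi(e_{j_1}\cdots e_{j_r}v_{w\lambda})\neq0$.

\begin{theorem}\label{main}
Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced decomposition. For every path
$\gamma$ in $\mathfrak a$ and every $t\in[0,T]$,
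\begin{equation}\label{formula}
\PP_{i_l}\cdots\PP_{i_1}\gamma(t)=\gamma(t)-\sum_{i\in I}\
\inf_{\substack{(j_1,\dots,j_r)\in S(\omega_i,w)\\
t\geq t_1\geq\dots\geq t_r\geq0}}
\Bigl(\sum_{k=1}^r\alpha_{j_k}(\gamma(t_k))\Bigr)\alpha_i^\vee .
\end{equation}
In particular the left hand side depends only on $w$.
\end{theorem}

\begin{remark}
This is Theorem 3.12 of \cite{bbo}. The operator called $\PP_w^\vee$ there is
obtained as a limit of lifted transforms composed in the order shown in
(\ref{formula}). With the convention $\PP_w=\PP_{i_1}\cdots\PP_{i_l}$, which is
that of section 2 of \cite{bbo} and of section \ref{cox} below, it is
$\PP_{w^{-1}}$. For example, in type $A_2$ one has
$S(\omega_1,s_2s_1)=\{(1,2)\}$, and the corresponding infimum occurs in
$\PP_1\PP_2\gamma$. For the longest element the two conventions agree.
\end{remark}

\subsection{Two lemmas on words}
Fix $\lambda$, an index $i$, a subset $K$ of $[0,T]$ and a weight vector
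$v\in V_\lambda$. Put $\wt(e_j)=\alpha_j$ and $\wt(f_i)=-\alpha_i$.

\begin{definition}
A $K$-word on $v$ is a sequence of letters $x_1,\dots,x_r$, with times
$T\geq t_1\geq\dots\geq t_r\geq0$, such that $\varphi(x_1\cdots x_rv)\neq0$ and,
for each $k$, either $x_k$ is one of the $e_j$, or $x_k=f_i$ and $t_k\in K$. Its
score along a path $\gamma$ is
$$\lambda(\gamma(T))-\sum_{k=1}^r\wt(x_k)(\gamma(t_k)).$$
We denote by $M_K(\gamma,v)$ the supremum of these scores.
\end{definition}

When $K$ is empty only the $e_j$ occur, and we write $M(\gamma,v)$. Our first
lemma gives two situations in which the extra letter brings no gain.

\begin{lemma}\label{remove}
One has $M_K(\gamma,v)=M(\gamma,v)$ under either of the following assumptions.

(a) $\alpha_i(\gamma(u))\geq\alpha_i(\gamma(t))$ whenever $t\in K$ and
$u\geq t$.

(b) $\alpha_i(\gamma(u))\geq\alpha_i(\gamma(t))$ whenever $t\in K$ and
$u\leq t$, and $f_iv=0$.
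\end{lemma}

\begin{proof}
Clearly $M_K\geq M$. Take a $K$-word containing a letter $x_k=f_i$. In case (a)
commute this letter to the left end of the word, where $\varphi\circ f_i=0$. In
case (b) commute it to the right end, where $f_iv=0$. By (F1) a commutator
arises only on passing a letter $e_i$, and it acts as a scalar on weight
vectors. Thus $\varphi(x_1\cdots x_rv)$ is a linear combination of the numbers
obtained by deleting $x_k$ together with one letter $x_p=e_i$, where $p<k$ in
case (a) and $p>k$ in case (b). One of these numbers is not zero, and gives a
shorter $K$-word. The deletion increases the score by
$$\alpha_i(\gamma(t_p))-\alpha_i(\gamma(t_k))\geq0 .$$
Repeat until no $f_i$ is left.
\end{proof}

The second lemma says that, once $f_i$ is allowed at the records, the Pitman
transform has no effect on the best score.

\begin{lemma}\label{reflect}
If $K$ is the set of records of $\gamma$ for the transform $\PP_i$, then
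$$M_K(\gamma,v)=M_K(\PP_i\gamma,\overline s_i^{\,-1}v).$$
\end{lemma}

\begin{proof}
The times of any word lie in a subdivision $\tau_0<\dots<\tau_n$ as in Lemma
\ref{records} (ii). It is therefore enough to fix such a subdivision and to
compare the best scores of the words whose times belong to it.

For such a word on $v$ and $1\leq k\leq n$, let $\mu_k$ be the weight of the
vector obtained by applying to $v$ the letters with time less than $\tau_k$, and
let $\mu_{n+1}=\lambda$. The letters with time $\tau_k$ have total weight
$\mu_{k+1}-\mu_k$. Since $\gamma(0)=0$, summation by parts shows that the score
is
\begin{equation}\label{score}
\sum_{k=1}^n\mu_k\bigl(\gamma(\tau_k)-\gamma(\tau_{k-1})\bigr).
\end{equation}
Let $A_k$ be the unital algebra of operators on $V_\lambda$ generated by the
$e_j$, together with $f_i$ if $\tau_k\in K$. Let $\Pi_\mu$ be the projection on
the weight space of weight $\mu$. The algebra $A_k$ is spanned by monomials, and
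these send weight vectors to weight vectors. Hence $(\mu_1,\dots,\mu_n)$ comes
from a word if and only if
\begin{equation}\label{admissible}
\varphi\bigl(A_n\Pi_{\mu_n}A_{n-1}\cdots A_1\Pi_{\mu_1}A_0\,v\bigr)\neq\{0\}.
\end{equation}

By (F2), $\overline s_i$ is an invertible element of $A_k$ whenever
$\tau_k\in K$. As $0\in K$, we get $A_0v=A_0\overline s_i^{\,-1}v$. Moreover, if
$\tau_{k-1}$ and $\tau_k$ both lie in $K$, then
$$A_k\Pi_\mu A_{k-1}=A_k\,\overline s_i\Pi_\mu\overline s_i^{\,-1}A_{k-1}
=A_k\Pi_{s_i\mu}A_{k-1}.$$
So condition (\ref{admissible}) is unchanged when we replace $v$ by
$\overline s_i^{\,-1}v$ and, for all these $k$, $\mu_k$ by $s_i\mu_k$. By Lemma
\ref{records}, the $k$-th increment of $\PP_i\gamma$ is the image under $s_i$ of
that of $\gamma$ for these $k$, and is equal to that of $\gamma$ for the others.
The sum (\ref{score}) for the old weights along $\gamma$ is thus equal to the
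sum for the new weights along $\PP_i\gamma$. The two sets of scores coincide.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Restricting the path, we may suppose that $t=T$. If $l\geq1$, put $i=i_1$ and
$w'=s_iw$, and let $K$ be the set of records of $\gamma$ for $\PP_i$. By (F2),
$\overline s_i^{\,-1}v_{w\lambda}$ is a nonzero multiple of $v_{w'\lambda}$.
Then
$$M(\gamma,v_{w\lambda})=M_K(\gamma,v_{w\lambda})
=M_K(\PP_i\gamma,v_{w'\lambda})=M(\PP_i\gamma,v_{w'\lambda}).$$
The first equality is Lemma \ref{remove} (b), which applies by (F3). The second
is Lemma \ref{reflect}. The third is Lemma \ref{remove} (a) for the path
$\PP_i\gamma$, which applies by Lemma \ref{records} (i). After $l$ such steps we
reach $v_\lambda$, on which the only word in the $e_j$ is the empty one.
Therefore
\begin{equation}\label{lambda}
M(\gamma,v_{w\lambda})=\lambda\bigl(\PP_{i_l}\cdots\PP_{i_1}\gamma(T)\bigr).
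\end{equation}
For $\lambda=\omega_j$ this is the equality of the coefficients of
$\alpha_j^\vee$ on the two sides of (\ref{formula}). \qed

\section{Braid relations}

\subsection{Reduction to type $A$}
We return to an arbitrary space $V$, with two pairs $(\alpha,\alpha^\vee)$ and
$(\beta,\beta^\vee)$ as in section 2. If
$\alpha^\vee(\beta)=\beta^\vee(\alpha)=0$ then $\pa$ and $\pb$ commute, because
neither changes the function whose minimum is used by the other. The remaining
braid relations \cite[Theorem 2.4]{bbo} follow from Theorem \ref{main} through
the embedding of \cite{bbo2}.

\begin{theorem}\label{braid}
Suppose that $\alpha^\vee(\beta)$ and $\beta^\vee(\alpha)$ are negative, with
product $4\cos^2(\pi/n)$ for an integer $n\geq3$. Then
$\pa\pb\pa\cdots=\pb\pa\pb\cdots$, with $n$ factors on each side.
\end{theorem}

\begin{proof}
Replacing $(\alpha,\alpha^\vee)$ by $(c\alpha,\alpha^\vee/c)$ with $c>0$ does
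not change $\pa$, so we may assume that
$\alpha^\vee(\beta)=\beta^\vee(\alpha)=-2\cos(\pi/n)$. The space $V$ is the
direct sum of the plane spanned by $\alpha,\beta$ and of
$\ker\alpha^\vee\cap\ker\beta^\vee$. The transforms involve only the first
component, so we may assume that $V$ is this plane.

Put $c_k=\sin(k\pi/n)$. Then $c_0=c_n=0$, $c_k>0$ for $0<k<n$, and
$c_{k-1}+c_{k+1}=2\cos(\pi/n)c_k$. Take $\mathfrak g$ of type $A_{n-1}$ and
define an injective linear map $J:V\to\mathfrak a$ by
$$J\alpha=\sum_{k\text{ odd}}c_k\alpha_k^\vee,\qquad
J\beta=\sum_{k\text{ even}}c_k\alpha_k^\vee\qquad(0<k<n).$$
Evaluating on $\alpha$ and $\beta$, one finds
\begin{equation}\label{fold}
\alpha_k\circ J=c_k\alpha^\vee\quad(k\text{ odd}),\qquad
\alpha_k\circ J=c_k\beta^\vee\quad(k\text{ even}).
\end{equation}
Let $\PP_{\rm odd}$ and $s_{\rm odd}$ be the products of the $\PP_k$ and of the
$s_k$ over odd $k$, and define $\PP_{\rm even}$ and $s_{\rm even}$ likewise.
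Distinct simple roots of the same parity are orthogonal, so (\ref{fold}) gives
$$\PP_{\rm odd}J=J\pa,\quad\PP_{\rm even}J=J\pb,\quad
s_{\rm odd}J=Js_\alpha,\quad s_{\rm even}J=Js_\beta .$$

Each of the two alternating products of $n$ factors $s_\alpha,s_\beta$ is the
longest element of the dihedral group, and sends the cone
$\{\alpha^\vee>0,\ \beta^\vee>0\}$ to its opposite. By (\ref{fold}), $J$ maps
this cone into the open Weyl chamber of $\mathfrak a$. Hence each of the two
alternating products of $n$ factors $s_{\rm odd},s_{\rm even}$ sends a point of
that chamber into the opposite one, and so is the longest element of the Weyl
group. Both have $n(n-1)/2$ letters, so both are reduced decompositions. By
Theorem \ref{main} the two alternating products of $n$ factors
$\PP_{\rm odd},\PP_{\rm even}$ are equal. Apply them to $J\gamma$ and use the
injectivity of $J$.
\end{proof}

\subsection{Finite Coxeter groups}\label{cox}
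From now on $W$ is a finite reflection group in a Euclidean space $V$, not
necessarily crystallographic. Let $C$ be an open chamber and $w_0$ the longest
element. For a root $\alpha$ put
$\alpha^\vee=2\langle\alpha,\cdot\,\rangle/\langle\alpha,\alpha\rangle$. We have
just seen that the transforms attached to the simple roots satisfy the braid
relations of $W$. By Matsumoto's lemma, any two reduced decompositions of an
element are connected by braid moves \cite[Ch.\ IV, \S1.5]{bo}. Thus
$\PP_w=\PP_{\alpha_1}\cdots\PP_{\alpha_l}$ does not depend on the reduced
decomposition $w=s_{\alpha_1}\cdots s_{\alpha_l}$. Since $w_0$ has a reduced
decomposition ending with any given simple reflection, and $\pa\pa=\pa$, we have
\begin{equation}\label{absorb}
\pwo\pa=\pwo\qquad\text{for every simple root }\alpha.
\end{equation}

\section{Brownian motion in a Weyl chamber}

\subsection{The process and the representation theorem}
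Let $X$ be a standard Brownian motion in $V$ started at $0$, with transition
density $p_t$. Let $h$ be the product of the forms $\beta^\vee$ over the
positive roots. This polynomial has degree $q=l(w_0)$, and
$h(wy)=\varepsilon(w)h(y)$, where $\varepsilon$ is the sign character. For
$x\in C$ let $\tau$ be the exit time of $x+X$ from $C$. Brownian motion in the
chamber started at $x$ is the Doob transform $Y^x$ of the killed process: for a
bounded measurable functional $G$ of the trajectory on $[0,T]$,
\begin{equation}\label{doob}
\E[G(Y^x)]=\frac1{h(x)}\,\E\bigl[G(x+X)\,h(x+X_T);\ \tau>T\bigr].
\end{equation}
Its transition density is
$\frac{h(y)}{h(x)}\sum_w\varepsilon(w)p_t(x,wy)$. This density extends
continuously to $x=0$, which defines the process started at the origin. By
Scheff\'e's lemma, the finite dimensional distributions of the latter are the
limits of those of $Y^x$ as $x\to0$.

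\begin{theorem}\label{brown}
The process $\pwo X$ is a Brownian motion in the chamber started at the origin.
For every $x\in C$, the process $\pwo(Y^x-x)$ has the same law.
\end{theorem}

\subsection{A symmetry in rank one}
The next lemma is classical \cite{pitman}; we include its proof.

\begin{lemma}\label{rankone}
For every root $\alpha$, the pairs $(\pa X|_{[0,T]},X_T)$ and
$(\pa X|_{[0,T]},s_\alpha X_T)$ have the same law.
\end{lemma}

\begin{proof}
The component of $X$ orthogonal to $\alpha$ is independent of the component
along $\alpha$, and is not affected by $\pa$ or $s_\alpha$. We may thus assume
that $V=\mathbb R$, where the transform is
$r(t)=\gamma(t)-2\min_{u\leq t}\gamma(u)$.

Consider walks $\gamma$ with $N$ steps $\pm1$, and put $j=-\min\gamma$. We claim
that, among the walks with a given transform $r$, the number $j$ takes each of
the values $0,1,\dots,r(N)$ exactly once. Indeed the walk ends at height
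$r(N)-j$ above its minimum. If $j<r(N)$, a further step of the walk produces the
same step of $r$ and leaves $j$ unchanged. If $j=r(N)$, both steps raise $r$;
the upward one leaves $j$ unchanged and the downward one increases it by $1$.
The claim follows by induction on $N$.

For the simple random walk, the law of $\gamma(N)=r(N)-2j$ given $r$ is
therefore symmetric. The transform is continuous and commutes with scaling, so
Donsker's theorem gives the result.
\end{proof}

Since $h(s_\alpha y+X_T)=-h(y+s_\alpha X_T)$, the lemma shows that, for every
$y\in V$ and every bounded measurable functional $G$ of a path on $[0,T]$,
\begin{equation}\label{anti}
\E\bigl[G(\pa X)\,h(s_\alpha y+X_T)\bigr]=-\E\bigl[G(\pa X)\,h(y+X_T)\bigr].
\end{equation}
In particular both sides vanish when $\alpha^\vee(y)=0$.

\subsection{Cancellation at the walls}

\begin{prop}\label{cancel}
Let $G$ be a bounded measurable functional of a path on $[0,T]$, and let
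$Z=G(\pwo X)$. For every $x\in C$,
$$\E\bigl[Z\,h(x+X_T);\ \tau>T\bigr]=h(x)\,\E[Z].$$
\end{prop}

\begin{proof}
By (\ref{absorb}), $Z$ is a functional of $\pa X$ for each simple root $\alpha$.
The function $F(y)=\E[Z\,h(y+X_T)]$ is a polynomial of degree at most $q$, whose
part of degree $q$ is $\E[Z]\,h(y)$. By (\ref{anti}) it changes sign under every
simple reflection, hence under every reflection. It thus vanishes on the $q$
reflecting hyperplanes, and is divisible by $h$. It follows that
$$\E[Z\,h(x+X_T)]=h(x)\,\E[Z].$$

It remains to show that the event $\{\tau\leq T\}$ contributes nothing to this
expectation. On this event put $y=x+X_\tau$, and let $\alpha$ be the first
simple root, in some fixed order, for which $\alpha^\vee(y)=0$. Put
$X'_u=X_{\tau+u}-X_\tau$. The time $\tau$ is a record of $X$ for $\alpha$, so
$$\pa X(\tau+u)=\pa X(\tau)+\pa X'(u),\qquad u\geq0 .$$
Condition on the trajectory up to time $\tau$. This fixes $\tau$, $y$ and
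$\alpha$, and $X'$ is a Brownian motion by the strong Markov property. The
variable $Z$ is now a functional of $\pa X'$ on $[0,T-\tau]$, and
$h(x+X_T)=h(y+X'_{T-\tau})$. As $\alpha^\vee(y)=0$, the conditional expectation
of their product is zero by (\ref{anti}).
\end{proof}

\subsection{Proof of Theorem \ref{brown}}
By (\ref{doob}) and Proposition \ref{cancel}, the processes $\pwo(Y^x-x)$ and
$\pwo X$ have the same law on every interval $[0,T]$.

Extend each $\pa$ to continuous functions with an arbitrary initial value by
replacing $m(t)$ with $\min(0,m(t))$. For a simple root $\alpha$, the extension
is $3$-Lipschitz for the uniform norm and fixes every function with values in
$\overline C$. Composing these maps along a reduced decomposition of $w_0$, and
comparing the images of $Y^x-x$ and $Y^x$, we get
$$\sup_{t\leq T}\bigl|\pwo(Y^x-x)(t)-Y^x_t\bigr|\leq3^q|x| .$$
Hence $Y^x$ converges in law to $\pwo X$ as $x\to0$. So $\pwo X$ is the Brownian
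motion in the chamber started at the origin. \qed

\end{document}
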